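\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\vr}{\mathrm{vr}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

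\begin{document}

\title{Simple perversity without genericity for reductive groups over a finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To a character $\theta$ of a maximal torus in a reductive group over $\mathcal{O}/\pi^r$ one attaches, following Lusztig and Chen, a complex $K^{\theta}$ modelled on G\'erardin's representations. For even $r$ and generic $\theta$ it is known, outside small characteristics, to be simple perverse up to a shift. We study $K^{\theta}$ with no condition on $\theta$, on $r$, or on the residue characteristic. We compute its exact perverse amplitude, and we show that the largest semisimple quotient of its lowest perverse cohomology sheaf is the intermediate extension from the very regular locus. This quotient is simple precisely when the local system of $\theta$ has trivial stabiliser in the Weyl group. In particular, we determine all $\theta$ for which $K^{\theta}$ itself is perverse, or simple perverse, up to a shift.
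\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lusztig's character sheaves \cite{Lus85} are simple perverse sheaves which encode the characters of finite reductive groups. Let $\mathcal{O}$ be a complete discrete valuation ring with uniformiser $\pi$ and residue field $\mathbb{F}_q$ of characteristic $p$, and let $G$ be the algebraic group attached to a reductive group over $\mathcal{O}/\pi^r$. For $r=2l$, Chen \cite{Chen} associated to each character $\theta$ of a maximal torus $T$ a complex $K^{\theta}$ on $G$. It is induced from $TG^l$, where $G^l$ is the $l$-th congruence subgroup, and it is a geometric form of the representations of G\'erardin \cite{Ger75}, which for generic $\theta$ are higher Deligne--Lusztig representations \cite{CS17}. Chen conjectured that $K^{\theta}[\dim G]$ is simple perverse when $\theta$ is geometrically generic, and his main theorem \cite[Theorem~5.3]{Chen} confirms this for $r=2$ and very good $p$. In this paper we find what becomes of this theorem when all of its hypotheses, including the genericity, are removed.

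\vspace{2mm} The generic case has received much attention. For $\mathcal{O}=\mathbb{F}_q[[\pi]]$ the question goes back to Lusztig \cite{Lus06}, who posed it for the complex induced from a Borel subgroup and settled it for $r=2,4$ and large $p$ in \cite{Lus17}. Kim \cite{Kim16} identified the two kinds of complexes in this setting when $p\geq r$. Bezrukavnikov and Chan \cite{BC24} proved Lusztig's conjecture at all levels, and for parahoric subgroups, for local systems which are generic in the sense of J.-K.~Yu. By iterating their construction they also attached a perverse sheaf to each $\theta$ having a Howe factorisation, and showed that it is an intermediate extension from the very regular locus. Ivanov, Nie, and Z.~Yu \cite{INY25} obtained the same sheaves by a single induction, from a subgroup depending on the Howe factorisation and on a Borel subgroup; for their characteristic functions see also \cite{Yu26}. For generic $\theta$ and even $r$ this subgroup is $TG^l$, so \cite{INY25} covers Chen's conjecture under the assumptions made there on $p$ (which exclude $2$ and the bad primes). These works do not describe $K^{\theta}$ for non-generic $\theta$, which is our subject.

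\vspace{2mm} Our main result is Theorem~\ref{main result}. It holds for every $\theta$ and every $p$, and for all $r$ and $l$ with $l\leq r\leq 2l$, hence also at odd levels. To each root $\alpha$ we attach an integer $v_{\alpha}\in[0,l]$, which measures the failure of genericity along $\check{\alpha}$. We prove that the perverse cohomology of $K^{\theta}[\dim G]$ begins exactly in degree $0$ and ends exactly in degree
\begin{equation*}
d(\theta)=\sum_{\alpha}v_{\alpha}-\codim_T\{t\in T\mid \alpha(t)\equiv1 \bmod \pi^{v_{\alpha}}\ \text{for all roots}\ \alpha\}.
\end{equation*}
This number vanishes only if all $v_{\alpha}$ do, so perversity fails outside the regular case. Nevertheless the simplicity statement survives for arbitrary $\theta$: the largest semisimple quotient of $\pH^0(K^{\theta}[\dim G])$ is the image of the map from $!$-induction to $*$-induction, it is the intermediate extension from the very regular locus, and it is simple if and only if the local system of $\theta$ has trivial stabiliser in the Weyl group. So the one subgroup $TG^l$ produces the sheaves which \cite{BC24} and \cite{INY25} attach to characters of $T$, with no use of a Howe factorisation or of a Borel subgroup. If $v_{\alpha}<l$ for all $\alpha$, we moreover determine every perverse cohomology sheaf (Theorem~\ref{all cohomology}).

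\vspace{2mm} In Section~\ref{section:complexes} we define the complexes and state the main theorem. In Section~\ref{section:Fourier} we pass to the Fourier transform along $G^l$; this step is the method of \cite{Lus17} and \cite{Chen}. In Section~\ref{section:strata} we stratify the transform by truncated root valuations, in the spirit of \cite{GKM09}, and in Section~\ref{section:amplitude} we compute the amplitude. Section~\ref{section:level one} treats the conjugation map of a reductive group over a field, using the exactness of parabolic restriction \cite{BYD21}; it is needed only for $l=1$. The proof is completed in Section~\ref{section:simple perversity}, and Section~\ref{section:remarks} contains examples. As in \cite{BC24}, Artin's theorem on affine morphisms plays an important role.

\vspace{2mm} Conventions: Varieties are over $k=\overline{\mathbb{F}}_q$, and algebraic groups are reduced. We tacitly pass to perfections, which does not affect \'etale sheaves, so bijective homomorphisms are isomorphisms; words like ``smooth'' refer to a model of finite type. We write $\mathcal{D}(Y)$ for $D^b_c(Y,\Ql)$, where $\ell\neq p$, and $\mathcal{D}^{\leq i}$, $\mathcal{D}^{\geq i}$, $\pH^i$ refer to the perverse $t$-structure. All functors are derived and Tate twists are omitted. A local system and its evident pull-backs often share a symbol. A complex is \emph{built from} some complexes if it is an iterated extension of them. We put $x^y=y^{-1}xy$.

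\section{Characters of tori and induced complexes}\label{section:complexes}

Fix integers $1\leq l\leq r\leq 2l$. Let $\mathcal{O}^{\mathrm{ur}}$ be the maximal unramified extension of $\mathcal{O}$, and view $R_i:=\mathcal{O}^{\mathrm{ur}}/\pi^i$ as a ring variety of dimension $i$. Take a reductive group scheme over $\mathcal{O}/\pi^r$ (with connected fibres) and a maximal torus in it, and let $\mathbf{T}\subseteq\mathbf{G}$ be their base changes to $R_r$. The torus $\mathbf{T}$ is split. We denote by $\Phi$ the set of roots, by $W$ the Weyl group, and by $u_{\alpha}$ a parametrisation of the root subgroup of $\alpha$. For use in the proofs we choose positive roots, and hence opposite unipotent subgroups $\mathbf{U}$ and $\mathbf{U}^-$.

\vspace{2mm} Let $G,T,U,U^-$ be the Greenberg transforms of these group schemes, so that $G(k)=\mathbf{G}(R_r)$, and let $F$ be the Frobenius of $G$ and $T$. As in \cite{Chen}, $G^i$ is the kernel of reduction modulo $\pi^i$ and $G_i=G/G^i$, and likewise for subgroups. Since $r\leq2l$, the group $G^l$ is commutative. With $U^{\pm}=(U^-)^lU^l$ we have
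\begin{equation*}
H:=TG^l=T\ltimes U^{\pm};
\end{equation*}
let $\pi_T\colon H\rightarrow T$ be the projection.

\vspace{2mm} Let $\theta$ be any character of $T^{F^m}$, for any $m\geq1$, and let $E^{\theta}$ be the local system on $T$ obtained from $\theta$ and the Lang isogeny (see \cite[5]{Lus06}). It is multiplicative, of rank one, and of finite order, and it is unchanged when $\theta$ is composed with a norm map $T^{F^{mm'}}\rightarrow T^{F^m}$. Consider
\begin{equation*}
T\xleftarrow{\ b\ }Z:=\{(g,xH)\in G\times G/H\mid g^x\in H\}\xrightarrow{\ a\ }G,
\end{equation*}
where $a(g,xH)=g$ and $b(g,xH)=\pi_T(g^x)$. The variety $Z\cong G\times^HH$ is smooth of dimension $\dim G$. We put
\begin{equation*}
K^{\theta}:=a_!b^*E^{\theta},\qquad K:=K^{\theta}[\dim G],\qquad K_*:=a_*b^*E^{\theta}[\dim G].
\end{equation*}
For $r=2l$, $K^{\theta}$ is the complex of \cite[Section~4]{Chen}.

\begin{defi}\label{defi:invariants}
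For $\alpha\in\Phi$, let $n_{\alpha}$ be the least integer $n\in[l,r]$ such that $\check{\alpha}^*E^{\theta}$ is trivial on $1+\pi^nR_r$, and let $v_{\alpha}:=2l-n_{\alpha}$. We put
\begin{equation*}
d(\theta):=\sum_{\alpha\in\Phi}v_{\alpha}-\codim_{T_l}\{t\in T_l\mid\alpha(t)\equiv1\bmod\pi^{v_{\alpha}}\ \text{for all}\ \alpha\in\Phi\}
\end{equation*}
and $W_{\theta}:=\{w\in W\mid w^*E^{\theta}\cong E^{\theta}\}$.
\end{defi}

Thus $2l-r\leq v_{\alpha}=v_{-\alpha}\leq l$. The condition $v_{\alpha}=0$ means that $r=2l$ and that $\check{\alpha}^*E^{\theta}$ is non-trivial on $1+\pi^{r-1}R_r$.

\vspace{2mm} Let $\iota\colon G_{\vr}\rightarrow G$ be the inclusion of the \emph{very regular locus}, the preimage of the regular semisimple locus of $G_1$, and let $T_{\vr}=T\cap G_{\vr}$.

\begin{lemm}\label{lemm:vr}
The restriction $\mathcal{V}^{\theta}:=\iota^*K^{\theta}$ is a local system with finite monodromy. The intermediate extension $A^{\theta}:=\iota_{!*}\mathcal{V}^{\theta}[\dim G]$ is semisimple, and $\mathrm{End}(A^{\theta})\cong\Ql[W_{\theta}]$.
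\end{lemm}
\begin{proof}
For $t\in T_{\vr}$, the map $u\mapsto u^tu^{-1}$ on $U^{\pm}$ multiplies the $\alpha$-coordinate by the unit $\alpha(t)^{-1}-1$. So $(u,t)\mapsto utu^{-1}$ is an isomorphism $U^{\pm}\times T_{\vr}\cong H\cap G_{\vr}$, and $a^{-1}(G_{\vr})\cong G/T\times T_{\vr}$. Here $b$ becomes the second projection, and $a$ becomes $(xT,t)\mapsto xtx^{-1}$. The latter is a connected Galois covering with group $W$, being the Greenberg transform of the usual covering of the regular semisimple locus of $\mathbf{G}$. Therefore $\mathcal{V}^{\theta}$ is induced from a finite order character of a normal subgroup of $\pi_1(G_{\vr})$ with quotient $W$. The stabiliser of this character in $W$ is $W_{\theta}$, and the character extends to the preimage of $W_{\theta}$, because the isomorphisms $w^*E^{\theta}\cong E^{\theta}$ can be normalised at $1\in T$. The assertions follow by Clifford theory.
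\end{proof}

\begin{thm}\label{main result}
For all $\mathcal{O}$, $\mathbf{G}$, $\theta$, and $l\leq r\leq2l$, the following hold.
\begin{itemize}
\item[(i)] We have $\pH^i(K)=0$ unless $0\leq i\leq d(\theta)$. Both $\pH^0(K)$ and $\pH^{d(\theta)}(K)$ are non-zero, and the latter is semisimple.

\item[(ii)] The largest semisimple quotient of $\pH^0(K)$ is $A^{\theta}$, and it is the image of the natural map $\pH^0(K)\rightarrow\pH^0(K_*)$. It is simple if and only if $W_{\theta}=1$.

\item[(iii)] The following are equivalent: {\rm(a)} $v_{\alpha}=0$ for all $\alpha\in\Phi$; {\rm(b)} $K$ is perverse; {\rm(c)} $\pH^0(K)$ is semisimple; {\rm(d)} $K\rightarrow K_*$ is an isomorphism.
\end{itemize}
In particular, $K^{\theta}[\dim G]$ is a simple perverse sheaf if and only if all $v_{\alpha}$ vanish and $W_{\theta}=1$.
\end{thm}

\begin{remark}\label{remark:facts}
We shall use the decomposition theorem \cite[6.2.5]{BBD} and the following standard facts. Note that a morphism from an affine variety to a variety is affine.
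\begin{itemize}
\item[(P1)] If $f$ is affine then $f_!$ preserves $\mathcal{D}^{\geq0}$; if $f$ is also quasi-finite then $f_!$ is $t$-exact \cite[4.1.2, 4.1.3]{BBD}.

\item[(P2)] Let $Y$ be smooth, affine, and equidimensional, $Y'\subseteq Y$ a dense affine open subset, $\mathcal{E}$ a local system on $Y$, and $f$ a quasi-finite morphism with source $Y$. Then $(f|_{Y'})_!\mathcal{E}[\dim Y]\rightarrow f_!\mathcal{E}[\dim Y]$ is a surjection of perverse sheaves. Indeed, $\mathcal{E}[\dim Y]$ has no non-zero quotient supported outside $Y'$, and (P1) applies.

\item[(P3)] Let $f$ be smooth and surjective with connected fibres of dimension $c$. A local system $\mathcal{E}$ which is constant on every fibre is the pull-back of a local system, namely of $R^{2c}f_!\mathcal{E}$.
\end{itemize}
\end{remark}

\section{The Fourier transform}\label{section:Fourier}

Put $R=R_{r-l}$ and $\fg=\mathrm{Lie}(\mathbf{G})\otimes R=\ft\oplus\bigoplus_{\alpha}\fg_{\alpha}$. Let $\fg^*$ be the dual $R$-module, and view $\ft^*$ as the space of forms vanishing on all $\fg_{\alpha}$. The group $G_l$ acts on $\fg$ and $\fg^*$. There is an equivariant isomorphism $e\colon\fg\cong G^l$, given in a matrix representation by $y\mapsto1+\pi^ly$.

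\vspace{2mm} Fix a character $\psi$ of $\mathcal{O}/\pi^{r-l}$ which is non-trivial on every non-zero ideal. For a morphism $f$ to $R$, let $\mathcal{L}_f$ be the pull-back along $f$ of the Lang local system of $\psi$. Suppose that $V$ is an ideal of $R$ or a free $R$-module of finite rank, and that $f\colon V\rightarrow R$ is linear and non-zero. Then $f$ is defined over some $\mathbb{F}_{q^m}$, and $\mathcal{L}_f$ is the Lang local system of the non-trivial character $\psi\circ\mathrm{Tr}\circ f$ of $V^{F^m}$. Hence
\begin{equation}\label{orthogonality}
\mathcal{L}_f\ \text{is non-trivial, and}\ H^*_c(V,\mathcal{L}_f)=0.
\end{equation}
By counting, each character of $\ft^{F^m}$ is $\psi\circ\mathrm{Tr}\circ\xi$ for a unique $\xi\in(\ft^*)^{F^m}$. So there is a $\xi\in\ft^*$ such that the restriction of $\pi_T^*E^{\theta}$ to $G^l\cong\fg$ is $\mathcal{L}_{\xi}$. Write $h_{\alpha}=d\check{\alpha}(1)\in\ft$. As $\check{\alpha}(1+\pi^lz)=e(zh_{\alpha})$, \eqref{orthogonality} and Definition~\ref{defi:invariants} give
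\begin{equation}\label{annihilator}
\{z\in R_l\mid z\,\xi(h_{\alpha})=0\}=\pi^{n_{\alpha}-l}R_l=\pi^{l-v_{\alpha}}R_l.
\end{equation}

The map $G\rightarrow G_l$ is a torsor over an affine variety under a connected unipotent group, so it has a section $\sigma$ as a morphism of varieties. We identify $G_l\times\fg$ with $G$ by $(g,y)\mapsto e(y)\sigma(g)$. Let $p_1$ and $p_2$ be the projections from $G_l\times\fg^*\times\fg$ to $G_l\times\fg^*$ and $G_l\times\fg$, and define
\begin{equation*}
\FT\colon\mathcal{D}(G_l\times\fg^*)\longrightarrow\mathcal{D}(G),\qquad A\mapsto p_{2!}(p_1^*A\otimes\mathcal{L}_{\langle-,-\rangle})[\dim\fg].
\end{equation*}
This is the Fourier transform of \cite{Lau87} and \cite{Sai96}, relative to $G_l$; a similar transform is used in \cite{CO25}. We recall why it is exact.

\begin{lemm}\label{lemm:FT}
The functor $\FT$ is a $t$-exact equivalence. It commutes with restriction to, and extension by zero from, the part lying over a locally closed subset of $G_l$.
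\end{lemm}
\begin{proof}
The second statement is proper base change. By \eqref{orthogonality}, integrating $\mathcal{L}_{\langle\eta-\eta',y\rangle}$ over $y\in\fg$ gives the constant sheaf on the diagonal $\eta=\eta'$, placed in degree $2\dim\fg$; the same holds with $\fg$ and $\fg^*$ exchanged. So the transform in the other direction, formed with $\psi^{-1}$, is inverse to $\FT$. Both preserve $\mathcal{D}^{\geq0}$ by (P1). Since $\mathcal{D}^{\leq0}$ is the left orthogonal of $\mathcal{D}^{\geq1}$, both are $t$-exact.
\end{proof}

From now on put $n=\dim G_l$ and $\bar{Z}=G_l/T_l\times T_l$. Noting that $G_l/T_l=G/H$, we define
\begin{equation*}
\mu\colon\bar{Z}\longrightarrow G_l\times\fg^*,\qquad(xT_l,t)\mapsto(xtx^{-1},x\xi),
\end{equation*}
and we let $\mathcal{E}$ be the pull-back of $E^{\theta}$ along $(xT_l,t)\mapsto b(\sigma(xtx^{-1}),xH)$.

\begin{prop}\label{prop:FT}
We have $K\cong\FT(\hat{K})$, where $\hat{K}:=\mu_!\mathcal{E}[n]$. Moreover, $K\in\mathcal{D}^{\geq0}(G)$.
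\end{prop}
\begin{proof}
The condition $g^x\in H$ depends only on the image of $g$ in $G_l$. So
$$(xT_l,t,y)\mapsto(e(y)\sigma(xtx^{-1}),xH)$$
identifies $\bar{Z}\times\fg$ with $Z$. As $\pi_T$ is a homomorphism and $E^{\theta}$ is multiplicative, $b^*E^{\theta}$ becomes $\mathcal{E}\otimes\mathcal{L}_{\langle x\xi,y\rangle}$. The first assertion now follows from proper base change and the projection formula, since $\dim G=n+\dim\fg$.

\vspace{2mm} For the second, we note that
\begin{equation}\label{affine quotient}
G_l/D\ \text{is affine for any closed subgroup $D$ with}\ T_l\subseteq D\subseteq T_lG_l^1.
\end{equation}
Indeed, $G_l/D$ is a homogeneous fibration over the affine variety $G_1/T_1$, and its fibre is a homogeneous space of the unipotent group $G_l^1$, hence affine. In particular $\bar{Z}$ is affine, and smooth of dimension $n$, so (P1) and Lemma~\ref{lemm:FT} apply.
\end{proof}

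\section{Stabilisers and strata}\label{section:strata}

Let $\val\colon R_l\rightarrow\{0,\dots,l\}$ be the valuation, with $\val(0)=l$. For $t\in T_l$ define $\bj(t)=(j_{\alpha}(t))_{\alpha\in\Phi}$ by
\begin{equation*}
j_{\alpha}(t)=\min\{v_{\alpha},\val(\alpha(t)-1)\}.
\end{equation*}
Note that $j_{\alpha}(t)=j_{-\alpha}(t)$. Let $J$ be the finite set of all $\bj(t)$, ordered componentwise. Its least element is $\bo$, and its greatest element is $\bv:=(v_{\alpha})=\bj(1)$. For $\bj\in J$ put $|\bj|=\sum_{\alpha\in\Phi}j_{\alpha}$ and
\begin{equation*}
\Sigma_{\bj}=\{t\in T_l\mid\bj(t)=\bj\},\qquad D_{\bj}=\{t\in T_l\mid\bj(t)\geq\bj\},\qquad\delta(\bj)=|\bj|-\codim_{T_l}D_{\bj}.
\end{equation*}
So $D_{\bj}$ is the closed subgroup defined by the congruences $\alpha(t)\equiv1\bmod\pi^{j_{\alpha}}$, and we have $\delta(\bo)=0$ and $\delta(\bv)=d(\theta)$. The stratum $\Sigma_{\bj}$ is the locus in $D_{\bj}$ where, for each $\alpha$ with $j_{\alpha}<v_{\alpha}$, the function $\alpha-1\colon D_{\bj}\rightarrow\pi^{j_{\alpha}}R_l/\pi^{j_{\alpha}+1}R_l\cong\mathbb{A}^1$ does not vanish. Hence it is smooth and affine, of pure dimension $\dim D_{\bj}$.

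\begin{lemm}\label{lemm:monotone}
If $\bj<\bj'$ in $J$, then $\delta(\bj)<\delta(\bj')$. In particular, $d(\theta)=0$ if and only if $\bv=\bo$.
\end{lemm}
\begin{proof}
Let $V^i$ be the group of units of $R_l$ congruent to $1$ modulo $\pi^i$. The positive roots define a homomorphism $D_{\bj}\rightarrow\prod_{\alpha>0}V^{j_{\alpha}}/V^{j'_{\alpha}}$ with kernel $D_{\bj'}$. The target has dimension $(|\bj'|-|\bj|)/2$, so $\delta(\bj')-\delta(\bj)\geq(|\bj'|-|\bj|)/2>0$.
\end{proof}

Let $C_{\bj}$ be the subgroup of $G_l$ generated by $T_l$ and the groups $u_{\alpha}(\pi^{l-j_{\alpha}}R_l)$, $\alpha\in\Phi$. We let $G_l$ act on $G_l\times\fg^*$ by conjugation and by the coadjoint action, so that $\mu$ is equivariant.

\begin{lemm}\label{lemm:stabiliser}
Let $t\in\Sigma_{\bj}$.
\begin{itemize}
\item[(i)] The identity component of the stabiliser of $(t,\xi)$ is $C_{\bj}$, and $\dim C_{\bj}/T_l=|\bj|$.
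\item[(ii)] The orbit of $(t,\xi)$ is closed, and it meets $T_l\times\{\xi\}$ in a finite set.
\end{itemize}
\end{lemm}
\begin{proof}
(i) Consider an element $g=u^-su$ of the open cell $U_l^-T_lU_l$. Write $u$ and $u^-$ as products of elements $u_{\alpha}(z_{\alpha})$, with the absolute values of the heights non-increasing from left to right. By the uniqueness of these coordinates, $g$ commutes with $t$ if and only if $(\alpha(t)-1)z_{\alpha}=0$ for all $\alpha$.

\vspace{2mm} Next, grade $\fg^*$ by the weights of $\mathbf{T}$. For a suitable basis vector $f_{\alpha}$ of weight $\alpha$ we have
\begin{equation*}
u_{\alpha}(z)\xi=\xi+z\,\xi(h_{\alpha})f_{\alpha}.
\end{equation*}
We claim that $g\xi=\xi$ if and only if $z_{\alpha}\xi(h_{\alpha})=0$ for all $\alpha$. The condition is clearly sufficient. If $g\xi=\xi$, then $u\xi-\xi=(u^-s)^{-1}\xi-\xi$. The left side has only positive weights and the right side only negative ones, so both $u$ and $u^-$ fix $\xi$. Suppose that $u_{\beta}(z_{\beta})$ is the rightmost factor of $u$ not fixing $\xi$. The factors to its left belong to other roots, of height at least that of $\beta$, so they do not change the component of weight $\beta$. That component of $u\xi$ is therefore $z_{\beta}\xi(h_{\beta})f_{\beta}\neq0$, a contradiction. The same argument applies to $u^-$, and the claim follows.

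\vspace{2mm} By \eqref{annihilator}, the stabiliser thus meets the open cell in the set where $z_{\alpha}\in\pi^{l-j_{\alpha}}R_l$ for all $\alpha$. This is an irreducible open neighbourhood of $1$ in the stabiliser, of dimension $\dim T_l+|\bj|$, so it generates the identity component.

\vspace{2mm} (ii) Let $S$ be the maximal torus of the commutative group $T_l$. It is a maximal torus of $G_l$, and it fixes $(t,\xi)$. The orbit of $(t,\xi)$ under a Borel subgroup of $G_l$ containing $S$ is thus an orbit of a unipotent group in an affine variety, and so is closed. Since the quotient by a Borel subgroup is complete, the $G_l$-orbit is closed too.

\vspace{2mm} If $g(t',\xi)=(t,\xi)$ with $t'\in T_l$, then $S$ and $gSg^{-1}$ are maximal tori of $C_{\bj}$. After multiplying $g$ on the left by an element of $C_{\bj}$, we may assume that $g$ normalises $S$. The centraliser of $S$ is connected and meets the open cell in $T_l$, so it equals $T_l$. It has finite index in the normaliser, which leaves finitely many possibilities for $t'$.
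\end{proof}

The next lemma shows that $\mathcal{E}$ causes no cancellation along the fibres of $\mu$.

\begin{lemm}\label{lemm:constant}
For $x\in G_l$ and $t\in\Sigma_{\bj}$, the local system $\mathcal{E}$ is constant on $xC_{\bj}/T_l\times\{t\}$.
\end{lemm}
\begin{proof}
Lift $x$ to $G$, and put $h=\sigma(xtx^{-1})^x$; this is an element of $H$ lifting $t$. Let $\widetilde{C}$ be the preimage of $C_{\bj}$ in $G$. For $c\in\widetilde{C}$ we can write $h^c=h\,e(y_c)$ with $y_c\in\fg$, because $C_{\bj}$ centralises $t$. Put $f(c)=\xi(y_c)$. The local system in question is the pull-back of $E^{\theta}$ along $cH\mapsto\pi_T(h)\pi_T(e(y_c))$, so it is $\mathcal{L}_f$, with $f$ viewed as a function on $\widetilde{C}/H$.

\vspace{2mm} We have $y_{cc'}=y_{c'}+\mathrm{Ad}(c')^{-1}y_c$, and $c'$ fixes $\xi$, so $f\colon\widetilde{C}\rightarrow R$ is a homomorphism. It vanishes on $H$, since $\pi_T(h^c)=\pi_T(h)$ for $c\in H$. It also vanishes on $u_{\alpha}(\pi^{l-j_{\alpha}}R_r)$, each element of which is the commutator of an element of this group with an element of $T$. These subgroups generate $\widetilde{C}$, so $f=0$.
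\end{proof}

\section{Perverse amplitude}\label{section:amplitude}

For a locally closed subset $\Sigma\subseteq T_l$, let $\hat{K}(\Sigma)$ be the direct image with compact support of $\mathcal{E}[n]$ under the restriction of $\mu$ to $G_l/T_l\times\Sigma$. For $\bj\in J$ this restriction factors as
\begin{equation*}
G_l/T_l\times\Sigma_{\bj}\xrightarrow{\ q_{\bj}\ }Y_{\bj}:=G_l/C_{\bj}\times\Sigma_{\bj}\xrightarrow{\ \mu_{\bj}\ }G_l\times\fg^*.
\end{equation*}
By Lemma~\ref{lemm:stabiliser}, $\mu_{\bj}$ is quasi-finite, and $G_l/C_{\bj}$ is finite over a closed orbit, so $Y_{\bj}$ is smooth and affine. By Lemma~\ref{lemm:constant} and (P3), the restriction of $\mathcal{E}$ is $q_{\bj}^*\mathcal{E}_{\bj}$ for a rank one local system $\mathcal{E}_{\bj}$ of finite order. So (P1) shows that
\begin{equation*}
P_{\bj}:=\mu_{\bj!}\mathcal{E}_{\bj}[\dim Y_{\bj}]
\end{equation*}
is a perverse sheaf. It is non-zero, as one sees on stalks.

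\begin{prop}\label{prop:strata}
We have $\hat{K}(\Sigma_{\bj})\in\mathcal{D}^{\leq\delta(\bj)}$ and $\pH^{\delta(\bj)}(\hat{K}(\Sigma_{\bj}))\cong P_{\bj}$. If $j_{\alpha}<l$ for all $\alpha$, then $\hat{K}(\Sigma_{\bj})\cong P_{\bj}[-\delta(\bj)]$. The perverse sheaf $P_{\bv}$ is semisimple.
\end{prop}
\begin{proof}
By the projection formula, $\hat{K}(\Sigma_{\bj})=\mu_{\bj!}(\mathcal{E}_{\bj}\otimes q_{\bj!}\Ql)[n]$. As $C_{\bj}$ is connected, $R^iq_{\bj!}\Ql$ is the constant sheaf with stalk $H^i_c(C_{\bj}/T_l,\Ql)$. It vanishes for $i>2|\bj|$ and has rank one for $i=2|\bj|$. Since $\mu_{\bj!}$ is $t$-exact and
\begin{equation*}
2|\bj|-n+\dim Y_{\bj}=|\bj|-\codim D_{\bj}=\delta(\bj),
\end{equation*}
the first statement follows. If all $j_{\alpha}<l$, then $C_{\bj}$ is solvable and $C_{\bj}/T_l$ is a homogeneous space of its unipotent radical. So it is an affine space, and only $i=2|\bj|$ contributes.

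\vspace{2mm} Finally, $\Sigma_{\bv}=D_{\bv}$ is closed in $T_l$, so $(xC_{\bv},t)\mapsto(xtx^{-1},xC_{\bv})$ is a closed embedding of $Y_{\bv}$ in $G_l\times G_l/C_{\bv}$. The map $G_l/C_{\bv}\rightarrow\fg^*$, $xC_{\bv}\mapsto x\xi$, is finite by Lemma~\ref{lemm:stabiliser} for $t=1$. Hence $\mu_{\bv}$ is finite, and the decomposition theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}(i)]
Let $\Sigma_{\leq i}$ be the union of the $\Sigma_{\bj}$ with $\delta(\bj)\leq i$. The closure of $\Sigma_{\bj}$ lies in $D_{\bj}=\bigcup_{\bj'\geq\bj}\Sigma_{\bj'}$. So by Lemma~\ref{lemm:monotone} the set $\Sigma_{\leq i}$ is open in $T_l$, and each $\Sigma_{\bj}$ with $\delta(\bj)=i$ is closed in it. This gives distinguished triangles
\begin{equation*}
\hat{K}(\Sigma_{\leq i-1})\longrightarrow\hat{K}(\Sigma_{\leq i})\longrightarrow\bigoplus_{\delta(\bj)=i}\hat{K}(\Sigma_{\bj})\xrightarrow{+1}.
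\end{equation*}
By Proposition~\ref{prop:strata} and induction on $i$,
\begin{equation}\label{truncation}
\hat{K}(\Sigma_{\leq i})\in\mathcal{D}^{\leq i}\quad\text{and}\quad\pH^i(\hat{K}(\Sigma_{\leq i}))\cong\bigoplus_{\delta(\bj)=i}P_{\bj}.
\end{equation}
For $i=d(\theta)$ we have $\Sigma_{\leq i}=T_l$, and only $\bj=\bv$ occurs in the sum. By Lemma~\ref{lemm:FT} and Proposition~\ref{prop:FT}, $K$ lies in the perverse degrees $[0,d(\theta)]$, and $\pH^{d(\theta)}(K)\cong\FT(P_{\bv})$ is non-zero and semisimple. Lemma~\ref{lemm:vr} shows that $\pH^0(K)\neq0$.
\end{proof}

\begin{thm}\label{all cohomology}
Suppose that $\check{\alpha}^*E^{\theta}$ is non-trivial on $1+\pi^lR_r$ for every root $\alpha$, that is, all $v_{\alpha}<l$. Then for every integer $i$,
\begin{equation*}
\pH^i(K)\cong\bigoplus_{\bj\in J,\ \delta(\bj)=i}\FT(P_{\bj}).
\end{equation*}
In particular, $\pH^i(K)\neq0$ if and only if $i\in\delta(J)$.
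\end{thm}
\begin{proof}
By Proposition~\ref{prop:strata}, the cone of $\hat{K}(\Sigma_{\leq i})\rightarrow\hat{K}$ is built from the $P_{\bj}[-\delta(\bj)]$ with $\delta(\bj)>i$, so it lies in $\mathcal{D}^{\geq i+1}$. Now use \eqref{truncation}.
\end{proof}

\section{Induction and restriction at level one}\label{section:level one}

In this section $C$ is a connected reductive group over $k$, with a maximal torus $S$ and a Borel subgroup $B=S\ltimes N$. Let $\kappa\colon C_{\rs}\rightarrow C$ be the inclusion of the regular semisimple locus, an affine open subset. Fix a rank one local system $\mathcal{K}$ of finite order on $S$, and put
\begin{equation*}
\gamma\colon C/S\times S\longrightarrow C,\quad(xS,s)\mapsto xsx^{-1};\qquad K_C:=\gamma_!\mathcal{K}[\dim C].
\end{equation*}

\begin{prop}\label{prop:level one}
The natural map $\kappa_!\kappa^*K_C\rightarrow\pH^0(K_C)$ is surjective. If $C\neq S$, the natural map $\pH^0(K_C)\rightarrow\kappa_*\kappa^*K_C$ is not injective.
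\end{prop}

We shall test the surjectivity by parabolic restriction. Consider the Grothendieck--Springer diagram $S\xleftarrow{\beta}C\times^BB\xrightarrow{\rho}C$ and the projection $\pi_S\colon B\rightarrow S$, and put
\begin{equation*}
\Ind(A)=\rho_!\beta^*A[2\dim N],\qquad\Res(A')=\pi_{S!}(A'|_B).
\end{equation*}
By \cite[Theorem~5.4 and Section~4.3]{BYD21}, these functors take conjugation equivariant perverse sheaves to perverse sheaves, and on such sheaves $\Res$ is left adjoint to $\Ind$.

\vspace{2mm} Call a simple perverse sheaf on $C$ \emph{principal} if it is a direct summand of $\Ind(A)$ for a simple perverse sheaf $A$ of geometric origin on $S$. By adjunction, $\Res$ takes it to a non-zero perverse sheaf. Let $\mathcal{P}\subseteq\mathcal{D}(C)$ consist of the complexes whose perverse cohomology sheaves have only principal composition factors. It is closed under shifts, extensions, and direct summands, and by d\'evissage
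\begin{equation}\label{conservative}
\text{if}\ A'\in\mathcal{P}\ \text{and}\ \pH^0(\Res A')=0,\ \text{then}\ \pH^0(A')=0.
\end{equation}
By the decomposition theorem, $\mathcal{P}$ contains $\Ind(A)$ whenever all perverse composition factors of $A$ are of geometric origin.

\vspace{2mm} For a complex $A$ on $C$ or on $S$, write $\partial A$ for the extension by zero of its restriction to the complement of $C_{\rs}$.

\begin{lemm}\label{lemm:principal}
We have $\partial K_C\in\mathcal{P}$.
\end{lemm}
\begin{proof}
Partition $S$ according to the set of roots taking the value $1$. Let $S'$ be one of the parts, and let $L$ be the common connected centraliser of its elements. The restriction of $\gamma$ to $C/S\times S'$ factors through $\gamma'\colon C/L\times S'\rightarrow C$. The higher direct images with compact support of $\Ql$ along $C/S\rightarrow C/L$ are constant, because $L$ is connected. So $\partial K_C$ is built from shifts of complexes of the form $\gamma'_!\mathcal{K}$, and it suffices to show that these lie in $\mathcal{P}$.

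\vspace{2mm} Let $A$ be the extension by zero of $\mathcal{K}|_{S'}$, so that $\Ind(A)\in\mathcal{P}$. For $s\in S'$, the semisimple part of an element of $sN$ is $B$-conjugate to $s$, and the centraliser of $s$ in $B$ is $B\cap L$. So the Jordan decomposition shows that
\begin{equation*}
S'\times\big(B\times^{B\cap L}(N\cap L)\big)\longrightarrow S'N,\qquad(s,x,u)\mapsto xsux^{-1}
\end{equation*}
is bijective. Over each component of $S'$ both sides are smooth and irreducible, so it is an isomorphism after perfection. Thus $\beta^{-1}(S')\cong S'\times(C\times^L\widetilde{\mathcal{U}})$, where $\widetilde{\mathcal{U}}\rightarrow\mathcal{U}$ is the Springer resolution of the unipotent variety of $L$, and on this set $\rho$ factors through $S'\times(C\times^L\mathcal{U})$.

\vspace{2mm} The map $C\times^L\widetilde{\mathcal{U}}\rightarrow C\times^L\mathcal{U}$ is proper and semismall. Its fibres over $C\times^L\{1\}=C/L$ are irreducible, of dimension half the codimension of $C/L$. Hence the direct image of $\Ql$ contains a shift of the constant sheaf on $C/L$ as a direct summand (see \cite{BM83}). Therefore a shift of $\gamma'_!\mathcal{K}$ is a direct summand of $\Ind(A)$.
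\end{proof}

\begin{lemm}\label{lemm:Bruhat}
We have $\pH^0(\Res\partial K_C)=0$.
\end{lemm}
\begin{proof}
An element of $B$ is regular semisimple if and only if its image in $S$ is, so $\Res\partial K_C=\partial\Res K_C$. By proper base change, $\Res K_C$ is the direct image with compact support of $\mathcal{K}[\dim C]$ along
\begin{equation*}
\{(xS,s)\mid xsx^{-1}\in B\}\longrightarrow S,\qquad(xS,s)\mapsto\pi_S(xsx^{-1}).
\end{equation*}
Partition the source by the Bruhat cell $B\dot{w}B$ containing $x$. Let $\Phi_w$ be the set of positive roots made negative by $w$, and $N_w\subseteq N$ the product of their root subgroups. We can write uniquely $xS=u'\dot{w}uS$ with $u'\in N$ and $u\in N_w$. As $SN_w\cap\dot{w}^{-1}B\dot{w}=S$, the condition $xsx^{-1}\in B$ means that $u$ commutes with $s$, and then $\pi_S(xsx^{-1})=w(s)$. Integrating over $u'$, we see that $\Res K_C$ is built from the complexes $w_!A_w$, where $A_w$ is the direct image with compact support of $\mathcal{K}[\dim S]$ along the projection
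\begin{equation*}
\{(u,s)\in N_w\times S\mid us=su\}\longrightarrow S.
\end{equation*}
So it suffices to show that $\pH^0(\partial A_w)=0$.

\vspace{2mm} For $I\subseteq\Phi_w$, let $S_I$ be the set of $s\in S$ with $\{\alpha\in\Phi_w\mid\alpha(s)=1\}=I$. If non-empty, it is smooth and affine, of codimension at most $|I|$. Over it the projection is a trivial $\mathbb{A}^{|I|}$-bundle. By (P1), the contribution of $S_I$ to $A_w$ lies in the single perverse degree $2|I|-\codim S_I\geq|I|$. Hence $\pH^0(A_w)$ is the extension by zero of $\mathcal{K}[\dim S]$ from $S_{\emptyset}$. The extension by zero of $\mathcal{K}[\dim S]$ from $S\cap C_{\rs}$ is perverse, and it maps onto $\pH^0(A_w)$ by (P2). The cokernel of this map is $\pH^0(\partial A_w)$, which therefore vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level one}]
The complex $\kappa_!\kappa^*K_C$ is perverse, so the cokernel of the first map is $\pH^0(\partial K_C)$. This is zero by \eqref{conservative} and the two lemmas.

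\vspace{2mm} It follows that the image of the second map is $\kappa_{!*}\kappa^*K_C$. As $\rho$ is small, this is $\Ind(\mathcal{K}[\dim S])$, which has a non-zero stalk at a regular unipotent element $u$. On the other hand, the image of $\gamma$ consists of semisimple elements. So on the open set of regular elements $K_C$ agrees with the perverse sheaf $\kappa_!\kappa^*K_C$. If $C\neq S$, then $u$ is not semisimple, and the stalk of $\pH^0(K_C)$ at $u$ is zero. Thus the second map is not injective.
\end{proof}

\section{Simple perversity}\label{section:simple perversity}

We return to $G$. The stratum $\Sigma_{\bo}$ is open and $\hat{K}(\Sigma_{\bo})=P_{\bo}$, so there is a natural map $P_{\bo}\rightarrow\pH^0(\hat{K})$.

\begin{prop}\label{prop:l at least 2}
If $l\geq2$, then $P_{\bo}\rightarrow\pH^0(\hat{K})$ is an isomorphism. If moreover $\bv\neq\bo$, then $\pH^0(K)\not\cong A^{\theta}$.
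\end{prop}
\begin{proof}
We use a coarser partition of $T_l$. For $\Psi\subseteq\Phi$, let $\Sigma^{\Psi}$ be the set of $t$ with $\{\alpha\mid j_{\alpha}(t)>0\}=\Psi$. Then $\Sigma^{\emptyset}=\Sigma_{\bo}$, and for the first assertion it suffices to show that $\hat{K}(\Sigma^{\Psi})\in\mathcal{D}^{\geq1}$ whenever $\Psi$ and $\Sigma^{\Psi}$ are non-empty. In this case $\Psi=-\Psi$, and $\Sigma^{\Psi}$ is an affine open subset of the subgroup of $T_l$ defined by $\alpha(t)\equiv1\bmod\pi$, $\alpha\in\Psi$. So its codimension $c$ is at most $|\Psi|/2$.

\vspace{2mm} As $l\geq2$, the product $N_{\Psi}=\prod_{\alpha\in\Psi}u_{\alpha}(\pi^{l-1}R_l)\cong\mathbb{A}^{|\Psi|}$ is a subgroup of the commutative group $G_l^{l-1}$. It is normalised by $T_l$, and it lies in $C_{\bj(t)}$ for all $t\in\Sigma^{\Psi}$. So the restriction of $\mu$ factors as
\begin{equation*}
G_l/T_l\times\Sigma^{\Psi}\longrightarrow Y:=G_l/T_lN_{\Psi}\times\Sigma^{\Psi}\xrightarrow{\ f\ }G_l\times\fg^*,
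\end{equation*}
and by Lemma~\ref{lemm:constant} and (P3), $\mathcal{E}$ descends to a local system $\mathcal{E}'$ on $Y$. The first map has fibres $\mathbb{A}^{|\Psi|}$, and $\dim Y=n-|\Psi|-c$. Hence
\begin{equation*}
\hat{K}(\Sigma^{\Psi})\cong f_!\mathcal{E}'[n-2|\Psi|]=\big(f_!\mathcal{E}'[\dim Y]\big)[c-|\Psi|].
\end{equation*}
Since $Y$ is affine by \eqref{affine quotient}, (P1) shows that this complex lies in $\mathcal{D}^{\geq|\Psi|-c}\subseteq\mathcal{D}^{\geq1}$.

\vspace{2mm} Now suppose $\bv\neq\bo$. Then no element of $\Sigma_{\bo}$ has trivial image in $T_1$, so $P_{\bo}$ vanishes over the unipotent elements of $G_l$. By Lemma~\ref{lemm:FT}, the restriction of $\pH^0(K)\cong\FT(P_{\bo})$ to $U$ is zero. It remains to see that $A^{\theta}|_U\neq0$.

\vspace{2mm} Let $M$ be the direct image with compact support of $A^{\theta}|_{TU}$ along $TU\rightarrow T$. This is the hyperbolic localisation of $A^{\theta}$ for the conjugation action of a regular dominant cocharacter of the maximal torus of $T$. Hyperbolic localisation preserves the purity of equivariant complexes \cite[Theorems~1 and~8]{Bra03}, and $A^{\theta}$ is pure over a suitable finite field. So $M$ is a direct sum of shifted simple perverse sheaves. Over $T_{\vr}U$ the covering in Lemma~\ref{lemm:vr} has the section $utu^{-1}\mapsto(uT,t)$, so $M|_{T_{\vr}}$ is a shift of $\bigoplus_{w\in W}w^*E^{\theta}$. Therefore a shift of $E^{\theta}$ is a direct summand of $M$, and the stalk $M_1=R\Gamma_c(U,A^{\theta})$ is non-zero.
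\end{proof}

\begin{prop}\label{prop:l=1}
If $l=1$, then $P_{\bo}\rightarrow\pH^0(\hat{K})$ is surjective. If moreover $\bv\neq\bo$, then $\pH^0(K)\not\cong A^{\theta}$.
\end{prop}
\begin{proof}
Let $C=C_{\bv}$ be the connected stabiliser of $\xi$ in $G_1$. Since $G_1/C$ is affine, $C$ is reductive \cite{Ric77}. By Lemma~\ref{lemm:stabiliser}, its roots with respect to $S=T_1$ are the $\alpha$ with $v_{\alpha}=1$. We identify $S$ with the maximal torus of $T$, and put $\mathcal{K}=E^{\theta}|_S$.

\vspace{2mm} Let $\widetilde{C}$ be the preimage of $C$ in $G$. We claim that there is a homomorphism $\lambda\colon\widetilde{C}\rightarrow R$ with $\lambda\circ e=\xi$. If $\xi=0$, take $\lambda=0$. Otherwise $r=2$ and $R=\mathbb{G}_a$, and $\widetilde{C}/e(\ker\xi)$ is a central extension of $C$ by $\mathbb{G}_a$. It has a section as a variety, so up to a Frobenius twist it is given by a class in the Hochschild cohomology group $H^2(C,k)$. This group is zero \cite[II.4.11]{Jan03}, so the extension splits and the claim follows. As $\lambda$ is trivial on the torus $S$, we get $\pi_T^*E^{\theta}\cong\mathcal{L}_{\lambda}\otimes\mathcal{K}$ on $H=S\ltimes G^1$.

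\vspace{2mm} Now factor $\mu$ as
\begin{equation*}
\bar{Z}\xrightarrow{\ \mu'\ }Y:=\{(g,xC)\in G_1\times G_1/C\mid g^x\in C\}\xrightarrow{\ \nu\ }G_1\times\fg^*,
\end{equation*}
where $\nu(g,xC)=(g,x\xi)$. The map $\nu$ is finite, because $G_1/C\rightarrow\fg^*$ is. Put $M=\mu'_!\mathcal{E}[n]$, so that $\pH^0(\hat{K})=\nu_!\pH^0(M)$. Since $\lambda$ is invariant under conjugation, $f(g,xC)=\lambda(\sigma(g)^x)$ is a well-defined function on $Y$, and $\mathcal{E}\cong\mu'^*\mathcal{L}_f\otimes\mathcal{K}$. The base change of $\mu'$ along the smooth surjection
\begin{equation*}
G_1\times C\longrightarrow Y,\qquad(x,c)\mapsto(xcx^{-1},xC)
\end{equation*}
is $\mathrm{id}\times\gamma$, with $\gamma$ as in Section~\ref{section:level one}. So the pull-back of $M[\dim C]$ is the tensor product of $\Ql[n]\boxtimes K_C$ with a rank one local system.

\vspace{2mm} Let $\kappa'\colon Y'\rightarrow Y$ be the inclusion of the locus where $g^x\in C_{\rs}$, and note that $\mu'^{-1}(Y')=G_1/T_1\times\Sigma_{\bo}$. By Proposition~\ref{prop:level one}, the map $\kappa'_!\kappa'^*M\rightarrow\pH^0(M)$ is surjective. Applying the exact functor $\nu_!$ gives the first assertion. If $\bv\neq\bo$, then $C\neq S$, and the same proposition shows that $\pH^0(M)\rightarrow\kappa'_*\kappa'^*M$ has a non-zero kernel. This kernel vanishes over the regular semisimple locus of $G_1$. Applying $\nu_!$ and $\FT$, we get a non-zero subobject of $\pH^0(K)$ supported outside $G_{\vr}$, whereas $A^{\theta}$ has none.
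\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}(ii) and (iii)]
The image of $T_{\vr}$ in $T_l$ is a dense affine open subset $\Sigma_{\vr}$ of $\Sigma_{\bo}$. By (P2) and Propositions~\ref{prop:l at least 2} and~\ref{prop:l=1}, both maps
\begin{equation*}
\hat{K}(\Sigma_{\vr})\longrightarrow P_{\bo}\longrightarrow\pH^0(\hat{K})
\end{equation*}
are surjective. Applying $\FT$, we find that the first of the natural maps
\begin{equation}\label{factorisation}
\iota_!\mathcal{V}^{\theta}[\dim G]\longrightarrow\pH^0(K)\longrightarrow\pH^0(K_*)\longrightarrow\iota_*\mathcal{V}^{\theta}[\dim G]
\end{equation}
is surjective. As $Z$ is smooth of dimension $\dim G$, the last map is the Verdier dual of the first map for $\theta^{-1}$, so it is injective. Hence the image of the middle map is the image of the composition \eqref{factorisation}, which is $A^{\theta}$.

\vspace{2mm} The kernel of $\pH^0(K)\rightarrow A^{\theta}$ is supported outside $G_{\vr}$. A simple quotient of $\pH^0(K)$ is a quotient of $\iota_!\mathcal{V}^{\theta}[\dim G]$, so it has non-zero restriction to $G_{\vr}$, and the kernel must map to zero in it. Thus every semisimple quotient of $\pH^0(K)$ factors through $A^{\theta}$. With Lemma~\ref{lemm:vr}, this proves (ii).

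\vspace{2mm} In (iii), the equivalence of (a) and (b) follows from (i) and Lemma~\ref{lemm:monotone}. If (a) holds, then $K$ is perverse and semisimple by (i), which gives (c). Then $K\cong A^{\theta}$ by (ii). The same applies to $\theta^{-1}$, so $K_*\cong A^{\theta}$ by duality, and (d) follows from (ii). Conversely, (d) implies (b), since $K\in\mathcal{D}^{\geq0}$ and, dually, $K_*\in\mathcal{D}^{\leq0}$. Finally, (c) gives $\pH^0(K)\cong A^{\theta}$ by (ii), and this implies (a) by Propositions~\ref{prop:l at least 2} and~\ref{prop:l=1}.
\end{proof}

Let us spell out how \cite[Conjecture~5.2 and Theorem~5.3]{Chen} are contained in the theorem. A generic character of $T^{F^m}$, in the sense of \cite[Definition~2.1]{Chen}, has trivial stabiliser in $W^{F^m}$, and the character of $(G^l)^{F^m}$ which it defines has its stabiliser in $G^{F^m}$ contained in $G^lN_G(T)$. A character $\theta$ of $T^F$ is geometrically generic if it extends to a generic character of $T^{F^m}$ for every $m$; we understand the extension to be the composition with the norm map, which is the one preserving $E^{\theta}$.

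\begin{coro}
If $r=2l$ and $\theta$ is geometrically generic, then $K^{\theta}[\dim G]$ is a simple perverse sheaf, for every $l$ and every $p$.
\end{coro}
\begin{proof}
Choose $m$ such that the torus splits, and all $u_{\alpha}$ are defined, over the unramified extension of degree $m$. Then $W^{F^m}=W$, so $W_{\theta}=1$. If $v_{\alpha}>0$, then $u_{\alpha}(\pi^{l-1})\in G^{F^m}$ fixes $\xi$ by Lemma~\ref{lemm:stabiliser}. But its image in $G_l$ does not normalise $T_l$, contrary to the genericity. So $\bv=\bo$, and Theorem~\ref{main result} applies.
\end{proof}

\section{Further remarks}\label{section:remarks}

In most characteristics $d(\theta)$ can be read off from the root system. Put $\Phi_i=\{\alpha\in\Phi\mid v_{\alpha}\geq i\}$, and let $X^*$ be the character lattice of $\mathbf{T}$.

\begin{prop}
If none of the groups $X^*/\mathbb{Z}\Phi_i$ has $p$-torsion (for example, if $\mathbf{G}$ is a general linear group), then
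\begin{equation*}
d(\theta)=\sum_{i=1}^{l}\big(|\Phi_i|-\rk\mathbb{Z}\Phi_i\big).
\end{equation*}
\end{prop}
\begin{proof}
The group $D_{\bv}$ is defined by the conditions $\chi(t)\equiv1\bmod\pi^i$ for $\chi\in\mathbb{Z}\Phi_i$ and $1\leq i\leq l$. Replacing $\mathbb{Z}\Phi_i$ by its saturation in $X^*$ does not change the dimension, since the index is prime to $p$. A basis of $X^*$ adapted to the chain of saturated lattices shows that $\codim D_{\bv}=\sum_i\rk\mathbb{Z}\Phi_i$. On the other hand, $|\bv|=\sum_i|\Phi_i|$.
\end{proof}

\begin{expl}
In general the amplitude depends on the ramification of $\mathcal{O}$. Let $\mathbf{G}=\mathrm{SL}_2$, put $v=v_{\alpha}$, and let $\epsilon\in\{0,1,\dots,\infty\}$ be the valuation of $2$ in $\mathcal{O}$. Then $D_{\bv}$ is defined by $(z-1)(z+1)\equiv0\bmod\pi^v$, and has codimension $\max\{\lceil v/2\rceil,v-\epsilon\}$. Therefore
\begin{equation*}
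d(\theta)=\min\{\lfloor3v/2\rfloor,\ v+\epsilon\}.
\end{equation*}
For $v=4$ this is $4$ if $p$ is odd, $5$ if $\mathcal{O}=\mathbb{Z}_2$, and $6$ if $\mathcal{O}=\mathbb{F}_2[[\pi]]$.
\end{expl}

\begin{expl}
Let $r=2l-1\geq3$, and suppose that every $\check{\alpha}^*E^{\theta}$ is non-trivial on $1+\pi^{r-1}R_r$. Then all $v_{\alpha}$ equal $1$, and $d(\theta)=|\Phi|-\rk\mathbb{Z}\Phi$ in every characteristic. So at odd levels $K$ is not perverse even for the most regular $\theta$, unless $\mathbf{G}$ is a torus. Theorem~\ref{all cohomology} applies; for $\mathrm{GL}_3$ it shows that $\pH^i(K)\neq0$ exactly for $i=0,1,4$. If $W_{\theta}=1$, then $\pH^0(K)$ still has a unique simple quotient, namely $A^{\theta}$.
\end{expl}

One point is left open. If $v_{\alpha}=l$ for some $\alpha$, then Theorem~\ref{main result} holds, but we have not determined $\pH^i(K)$ for $0<i<d(\theta)$. In this case some of the spaces $C_{\bj}/T_l$ have cohomology in several degrees, and the formula of Theorem~\ref{all cohomology} can fail. For instance, for $\mathrm{SL}_2$ and $r=l=1$, the group $H^2_c(G/T,\Ql)$ gives $\pH^0(K)$ a non-zero stalk at $1$, while the stalk of $P_{\bo}$ there is zero.

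\end{document}
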